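# OPTIMAL BOUNDS ON CONVERGENCE OF TIME-INHOMOGENEOUS MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Drift and minorization conditions lead to explicit convergence bounds for Markov chains, such as those of Rosenthal [*J. Amer. Statist. Assoc.* **90** (1995) 558–566], Douc, Moulines and Rosenthal [*Ann. Appl. Probab.* **14** (2004) 1643–1665] and Hairer and Mattingly [*Progr. Probab.* **63** (2011) 109–117]. We determine the best bounds that these conditions allow, at every time, in total variation and in weighted norms. Under the bivariate hypotheses of Douc, Moulines and Rosenthal, this gives the optimal form of their main theorems. Under the univariate hypotheses of Rosenthal and of Hairer and Mattingly, we exhibit a slowest chain, find the optimal rate for all values of the constants, and halve the level required of the small set. Both results extend to time-inhomogeneous chains. As an application, we find the critical polynomial cooling schedule for simulated annealing on the line.

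## 1. Time-homogeneous case.

1.1. *Introduction.* Consider a Markov kernel $P$ on a measurable space $(\mathcal X,\mathcal B(\mathcal X))$. For a signed measure $\mu$ with Jordan decomposition $\mu^+-\mu^-$ and a function $f\ge1$, write $\|\mu\|_f=\mu^+(f)+\mu^-(f)$. The case $f\equiv1$ is denoted $\|\mu\|_{\rm TV}$. We ask how large $\|\xi P^n-\xi'P^n\|_f$ can be when only the constants in a drift condition and a minorization condition are known.

Upper bounds are available under two kinds of hypotheses. Douc, Moulines and Rosenthal (2004), hereafter DMR, extend work of Rosenthal (1995) and Roberts and Tweedie (1999) and assume a drift condition for a coupled pair of chains. In applications one more often verifies

$$PV\le\eta V+L,\qquad V\ge0,\tag{1}$$

together with a minorization, with constant $\varepsilon$, on $\{V\le d\}$. The bounds of Rosenthal [(1995), Theorem 12], Hairer and Mattingly (2011) and Cañizo and Mischler (2023) then apply if $d>2L/(1-\eta)$.

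Less is known about optimality. Qin and Hobert (2021) formulated the problem of the optimal rate for given constants and proved lower bounds on it. They showed that the rate of Baxendale (2005) for reversible, nonnegative definite chains is nearly optimal. The closest result to ours is due to Brown and Khare (2026), who found the optimal bound for homogeneous chains when $\eta=0$ in (1). In that case the chain is uniformly ergodic.

We solve the problem under the hypotheses of DMR (Theorem 4) and under (1) for all $\eta\in(0,1)$ (Theorem 5). Theorem 8 is the time-inhomogeneous version of both. Under (1), our bound covers the whole range $d>L/(1-\eta)$ in which convergence can be guaranteed. Some geometric rate can be obtained in this range by applying the earlier results to a power of $P$; the point is to find the best one. When $\varepsilon\le1-L/d$, it is the larger root of

$$(\rho-1+\varepsilon)(\rho-\eta)=\varepsilon L/d.\tag{2}$$

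For comparison, the optimized Hairer–Mattingly rate solves (2) with $2\varepsilon L/d$ on the right [see Brown and Khare (2026), Section 2].

We also find the exact range of validity of the univariate theorem of DMR (Theorem 7). The rate given there is proved optimal only on an explicit part of that range.

1.2. *Assumptions and lemmas.* Write $\wedge$ and $\vee$ for minimum and maximum. We begin with the assumptions of DMR.

(A1) There are a set $\bar C\subset\mathcal X\times\mathcal X$, a constant $\varepsilon\in(0,1)$ and a probability kernel $\nu$ such that $P(x,\cdot)\wedge P(x',\cdot)\ge\varepsilon\nu_{x,x'}$ for $(x,x')\in\bar C$.

Let $P^*$ be a Markov kernel on $\mathcal X\times\mathcal X$ with marginals $P(x,\cdot)$ and $P(x',\cdot)$ when $(x,x')\notin\bar C$. On $\bar C$, its marginals are the residuals $(P(x,\cdot)-\varepsilon\nu_{x,x'})/(1-\varepsilon)$ and $(P(x',\cdot)-\varepsilon\nu_{x,x'})/(1-\varepsilon)$.

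(A2) There are $\bar V:\mathcal X\times\mathcal X\to[1,\infty)$, $\lambda\in(0,1)$, $b<\infty$ and $J\in[1,\infty]$ such that $P^*\bar V\le\lambda\bar V+b\mathbf 1_{\bar C}$, and $P^*\bar V\le J$ on $\bar C$.

The bounds of DMR depend on $\sup_{\bar C}P^*\bar V$, which is why we record $J$. The value $J=\infty$ is allowed. Taking infima in the drift inequality shows that $\lambda+b\ge1$.

Put $Q=(1-\varepsilon\mathbf 1_{\bar C})P^*$ and $(f\oplus f)(x,x')=f(x)+f(x')$. The coupling inequality of DMR [their (9)] states that

$$\|\xi P^n-\xi'P^n\|_f\le(\xi\otimes\xi')Q^n(f\oplus f).\tag{3}$$

Let $\mathcal U$ be the cone of nonnegative, nondecreasing, concave real functions on $[1,\infty)$, extended by zero below $1$. Put $h(v)=(\lambda v+b)\wedge J$. For $u\in\mathcal U$ and $v\ge1$, define

$$\Gamma u(v)=\{(1-\varepsilon)u(h(v))\}\vee u(\lambda v),\qquad Tu(v)=\sup_p\,p(\Gamma u),\tag{4}$$

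where $p$ ranges over the finitely supported probability measures on $[1,\infty)$ with mean at most $v$. Thus $Tu$ is the least element of $\mathcal U$ above $\Gamma u$. The operator $T$ is monotone, subadditive and positively homogeneous.

LEMMA 1. *Under* (A1) *and* (A2), $Q(u\circ\bar V)\le(Tu)\circ\bar V$ *for all* $u\in\mathcal U$.

PROOF. By Jensen's inequality, $Q(u\circ\bar V)$ is at most $(1-\varepsilon)u(h(\bar V))$ on $\bar C$ and at most $u(\lambda\bar V)$ elsewhere. □

We turn to univariate conditions. As in Roberts and Rosenthal (2001), call $C\subset\mathcal X$ *$\varepsilon$-pseudo-small* if $\|P(x,\cdot)-P(x',\cdot)\|_{\rm TV}\le2(1-\varepsilon)$ for all $x,x'\in C$. This holds if $C$ is *$\varepsilon$-small*, that is, if $P(x,\cdot)\ge\varepsilon\nu$ on $C$ for one probability measure $\nu$.

(B) There are $V:\mathcal X\to[0,\infty)$, $\eta\in(0,1)$, $L>0$, $d>0$ and $\varepsilon\in(0,1]$ such that (1) holds and $\{V<d\}$ is $\varepsilon$-pseudo-small.

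The usual passage from (B) to (A2) adds $V(x)$ and $V(x')$, which costs a factor $2$. We instead follow the two Jordan parts of $\xi P^n-\xi'P^n$ separately. If $\mu(\mathcal X)=0$, write $m(\mu)=\mu^+(\mathcal X)=\mu^-(\mathcal X)$.

LEMMA 2. *Let $C$ be $\varepsilon$-pseudo-small and $\mu(\mathcal X)=0$. Put $m=m(\mu)$ and $\omega=\mu^+(C^c)\vee\mu^-(C^c)$. There are nonnegative measures $\beta^\pm\le\mu^\pm$, carried by $C$ and of mass $m-\omega$, and nonnegative measures $\gamma^\pm\le\beta^\pm P$, of mass at most $(1-\varepsilon)(m-\omega)$, such that*

$$(\mu P)^\pm\le\gamma^\pm+(\mu^\pm-\beta^\pm)P.\tag{5}$$

*In particular,*

$$m(\mu P)\le(1-\varepsilon)m+\varepsilon\omega.\tag{6}$$

PROOF. Since $\mu^\pm(C)\ge m-\omega$, we may take for $\beta^\pm$ a multiple of the restriction of $\mu^\pm$ to $C$. Let $\gamma^\pm$ be the Jordan parts of $\beta^+P-\beta^-P$. Integrating the pseudo-smallness inequality against $\beta^+\otimes\beta^-$ gives the bound on their mass. Finally, $\mu P$ is the difference of the two measures on the right of (5), so (5) follows from the minimality of the Jordan decomposition. □

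We now define the chain that will turn out to be slowest. Let $E_d=\{0\}\cup[d,\infty)$, and define a kernel from $[0,\infty)$ to $E_d$ by

$$S_d(y,\cdot)=(1-y/d)\,\delta_0+(y/d)\,\delta_d\quad(y<d),\qquad S_d(y,\cdot)=\delta_y\quad(y\ge d).$$

With $\phi_t(y)=y\wedge t$, we have $S_d\phi_t=\phi_t$ for $t\ge d$. Given a second level $d'$, define a sub-Markov kernel from $E_d$ to $E_{d'}$ by

$$H(0,\cdot)=(1-\varepsilon)\,S_{d'}\Big(\frac{L}{1-\varepsilon},\cdot\Big),\qquad H(y,\cdot)=S_{d'}(\eta y+L,\cdot)\quad(y\ge d),\tag{7}$$

with $H(0,\cdot)=0$ if $\varepsilon=1$. In the homogeneous case we take $d'=d$.

For $\mu$ with $\mu(\mathcal X)=0$ and a finite measure $\alpha$ on $E_d$, write $\mu\prec_{V,d}\alpha$ if

$$m(\mu)\le\alpha(E_d)\quad\text{and}\quad\mu^+(V\wedge t)\vee\mu^-(V\wedge t)\le\alpha(\phi_t)\quad\text{for all }t\ge d.$$

This is a truncated form of the increasing concave order. The next lemma is stated so as to cover Section 2 as well.

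LEMMA 3. *Let $V,V'\ge0$ satisfy $PV'\le\eta V+L$, where $\eta>0$ and $L\ge0$. Suppose that $\{V<d\}$ is $\varepsilon$-pseudo-small, with $\varepsilon\in[0,1]$, and that $\eta d+L\le d'$. Then $\mu\prec_{V,d}\alpha$ implies $\mu P\prec_{V',d'}\alpha H$.*

PROOF. Apply Lemma 2 with $C=\{V<d\}$, and put $\bar m=\alpha(E_d)$ and $\bar\omega=\alpha([d,\infty))$. Then $m\le\bar m$. Also $\omega\le\bar\omega$, because

$$d\,\mu^\pm(C^c)\le\mu^\pm(V\wedge d)\le\alpha(\phi_d)=d\,\bar\omega.$$

By (6), $m(\mu P)\le(1-\varepsilon)\bar m+\varepsilon\bar\omega=\alpha H(E_{d'})$.

Fix $t\ge d'$. Put $t'=(t-L)/\eta\ge d$ and $l=L\wedge(1-\varepsilon)t$. Since $P(V'\wedge t)\le(\eta V+L)\wedge t=\eta(V\wedge t')+L$,

$$(\mu^\pm-\beta^\pm)P(V'\wedge t)\le\eta\,(\mu^\pm-\beta^\pm)(V\wedge t')+L\omega.$$

The two properties of $\gamma^\pm$, and the fact that $V<t'$ on $C$, give

$$\begin{aligned}\gamma^\pm(V'\wedge t)&\le\{\eta\beta^\pm(V)+L(m-\omega)\}\wedge\{(1-\varepsilon)t(m-\omega)\}\\&\le\eta\beta^\pm(V\wedge t')+l(m-\omega).\end{aligned}$$

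Add these bounds and use (5). Since $0\le l\le L$,

$$\begin{aligned}(\mu P)^\pm(V'\wedge t)&\le\eta\mu^\pm(V\wedge t')+lm+(L-l)\omega\\&\le\eta\alpha(\phi_{t'})+l\bar m+(L-l)\bar\omega.\end{aligned}$$

The last expression equals $\alpha H(\phi_t)$, because $H\phi_t(0)=l$ and $H\phi_t(y)=\eta\phi_{t'}(y)+L$ for $y\ge d$. □

1.3. *Main time-homogeneous results.* Under (A2), put $K=h(1)=(\lambda+b)\wedge J$. Write $K=(1-\theta)\lambda^{-k}+\theta\lambda^{-k-1}$, with $k\ge0$ an integer and $0\le\theta<1$. Let $r\in(0,1)$ be the positive solution of

$$(1-\varepsilon)\{(1-\theta)r^{-k-1}+\theta r^{-k-2}\}=1,\tag{8}$$

and set $\rho_A=\lambda\vee r$. Evaluating the left side at $\lambda$ shows that $r>\lambda$ if and only if $(1-\varepsilon)K>\lambda$. In that case put $D=((1-\varepsilon)K-\lambda)/(\rho_A-\lambda)$, and otherwise put $D=0$.

Let $G$ be the piecewise affine function on $[1,\infty)$ with nodes $G(\lambda^{-j})=\rho_A^{-j}$, $j\ge0$. It interpolates the concave function $v^{\log\rho_A/\log\lambda}$, so it lies below that function and belongs to $\mathcal U$.

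THEOREM 4. *Assume* (A1) *and* (A2). *Let $\psi$ be the constant function $\mathbf 1$ or the identity $\mathrm{id}$. Suppose that $f\ge1$, $f\oplus f\le2\psi(\bar V)$ and $(\xi\otimes\xi')(\bar V)\le v$.*

(i) *For all $n\ge0$,*

$$\|\xi P^n-\xi'P^n\|_f\le2\,T^n\psi(v).\tag{9}$$

*For all $n,v,\varepsilon,\lambda,b,J$, the right side is the supremum of the left side under these hypotheses, even if only finite state spaces are allowed.*

(ii) *We have*

$$T^n\mathbf 1(v)\le\rho_A^nG(v),\qquad T^n\mathrm{id}(v)\le\lambda^nv+D\rho_A^nG(v).\tag{10}$$

*The rate $\rho_A$ is optimal: $\inf_n\rho_A^{-n}T^n\mathbf 1(v)>0$ for every $v>1$.*

PROOF. (i) Inequality (9) follows from (3), Lemma 1 and Jensen's inequality.

For the converse, fix $\delta>0$. Put $u_j=T^j\psi$, $g_0=\psi$ and $g_j=\Gamma u_{j-1}$ for $j\ge1$. For $w\ge1$, choose a finitely supported law $p_{j,w}$ on $[1,\infty)$, with mean at most $w$, such that $p_{j,w}(g_j)\ge u_j(w)-\delta$.

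Our chain has an absorbing state $\partial$ and states $(j,w)$ with $0\le j\le n$ and $w\ge1$. Some states are *marked*, and the transitions are as follows.

- If $j\ge1$ and $g_j(w)=(1-\varepsilon)u_{j-1}(h(w))$, then $(j,w)$ is marked. It moves to $\partial$ with probability $\varepsilon$, and otherwise to $(j-1,w')$ with $w'\sim p_{j-1,h(w)}$.
- Any other state with $j\ge1$ has $g_j(w)=u_{j-1}(\lambda w)$ and $\lambda w\ge1$. It is unmarked, and moves to $(j-1,w')$ with $w'\sim p_{j-1,\lambda w}$.
- The states $(0,w)$ and $\partial$ are marked and move to $\partial$.

Take $\xi=\delta_n\otimes p_{n,v}$ and $\xi'=\delta_\partial$, and keep only the finitely many reachable states. Put $\ell(j,w)=w$, $\ell(\partial)=1$ and $\Lambda=2\max\ell$.

Let $\bar C$ consist of the pairs $(x,\partial)$ and $(\partial,x)$ with $x$ marked. Then (A1) holds with $\nu_{x,x'}=\delta_\partial$. Let $P^*$ be the product of its prescribed marginals, and set

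$$\bar V(x,\partial)=\bar V(\partial,x)=\ell(x),\qquad\bar V((j,w),(j',w'))=\Lambda\lambda^{-j-1}.$$

At pairs containing $\partial$, (A2) holds by the constraints on the means and because $h\ge1$. From $((j,w),(j',w'))$, the next value of $\bar V$ is at most $\Lambda\lambda^{-j}$, so (A2) holds there too.

The function $f=2\psi(\ell)-1$ satisfies $f\oplus f\le2\psi(\bar V)$, and $(\xi\otimes\xi')(\bar V)\le v$. Induction on $j$ gives $\mathbb E_{(j,w)}\{\psi(\ell(X_j))\mathbf 1(X_j\ne\partial)\}\ge g_j(w)-j\delta$. Hence

$$\|\xi P^n-\delta_\partial\|_f=2\,\mathbb E_\xi\{\psi(\ell(X_n))\mathbf 1(X_n\ne\partial)\}\ge2u_n(v)-2(n+1)\delta.$$

Since $\delta$ is arbitrary, (i) follows.

(ii) Lemma A.1 gives $TG\le\rho_AG$. As $G\ge1$, this proves the first bound in (10). Next, $(1-\varepsilon)h(v)\le(1-\varepsilon)K+\lambda(v-1)$, so $T\mathrm{id}\le\lambda\,\mathrm{id}+((1-\varepsilon)K-\lambda)_+$. Therefore

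$$T^{n+1}\mathrm{id}\le\lambda T^n\mathrm{id}+((1-\varepsilon)K-\lambda)_+\,\rho_A^nG,$$

and the second bound follows by summation.

It remains to bound $T^n\mathbf 1$ from below. From (4), $T^n\mathbf 1(\lambda^{-n})\ge1$, so concavity gives $T^n\mathbf 1(v)\ge1\wedge(v-1)\lambda^n$. This settles the case $\rho_A=\lambda$.

If $\rho_A=r$, define a kernel on $\{\lambda^{-j}:0\le j\le k+1\}$ by

$$Q_0(1,\cdot)=(1-\varepsilon)\{(1-\theta)\delta_{\lambda^{-k}}+\theta\delta_{\lambda^{-k-1}}\},\qquad Q_0(w,\cdot)=\delta_{\lambda w}\quad(w>1).$$

Then $Q_0u\le Tu$ for $u\in\mathcal U$, and $Q_0G=rG$ by (8). Thus $T^n\mathbf 1(v)\ge Q_0^n\mathbf 1(1)\ge r^{k+1}Q_0^nG(1)=r^{n+k+1}$. □

REMARK 1. By (i), the bound (9) is at most that of Theorem 2 of DMR, for every $n$ and every value of their free parameter. Optimizing that parameter gives the rate $\lambda\vee r'$ of Roberts and Tweedie (1999), where $(1-\varepsilon)J^{\log r'/\log\lambda}=r'$. If $r'>\lambda$, strict concavity of $v^{\log r'/\log\lambda}$ shows that $\rho_A<r'$, unless $J=K$ is an integer power of $1/\lambda$. When $J=K$, the gain comes only from the integrality of return times, and is modest. Concave powers of the drift function are a familiar tool [see Baxendale (2005) and Jerison (2019)], and $G$ is their exact discrete-time counterpart.

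Now assume (B) with $d>L/(1-\eta)$, so that $s:=\eta+L/d<1$. If $\varepsilon=1$, put $\rho_B=s$. Otherwise let $y_0=L/(1-\varepsilon)$ and $y_{i+1}=\eta y_i+L$, and let $N$ be the first index with $y_N\le d$. Define $\rho_B$ as the solution in $(s,1)$ of

$$\rho^{N+1}=(1-\varepsilon)\Big(1+\frac{y_N}{d}\cdot\frac{1-\rho}{\rho-s}\Big).\tag{11}$$

There is exactly one solution, since the right side decreases from $\infty$ to $1-\varepsilon$. When $\varepsilon\le1-L/d$, we have $N=0$ and (11) reduces to (2).

THEOREM 5. *Assume* (B) *with $d>L/(1-\eta)$. Let $\xi(V)\vee\xi'(V)\le v$, where $v>0$, and put $\alpha_n=S_d(v,\cdot)H^n$. Then, for all $n\ge0$ and $a\ge0$,*

$$\|\xi P^n-\xi'P^n\|_{1+aV}\le2\int(1+ay)\,\alpha_n(dy).\tag{12}$$

*For all such $\eta,L,d,\varepsilon,v$, there is a finite chain, with $\{V<d\}$ $\varepsilon$-small, for which equality holds for all $n$ and $a$. For fixed $a$, the right side lies between two positive multiples of $\rho_B^n$.*

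PROOF. We have $(\xi-\xi')^\pm(V\wedge t)\le v\wedge t$, so $\xi-\xi'\prec_{V,d}\alpha_0$. Since $\eta d+L\le d$, Lemma 3 gives $\xi P^n-\xi'P^n\prec_{V,d}\alpha_n$. Letting $t\to\infty$ proves (12).

For equality, use the state space $(E_d\times\{+,-\})\cup\{\partial\}$, with $V(y,\pm)=y$ and $V(\partial)=0$. Let $y$ move according to $H$ while the sign stays fixed, and send the missing mass to the absorbing state $\partial$. Since $S_d$ preserves means, (1) holds. On $\{V<d\}$ we have $P(x,\cdot)\ge\varepsilon\delta_\partial$. With $\xi=\alpha_0\otimes\delta_+$ and $\xi'=\alpha_0\otimes\delta_-$,

$$\xi P^n-\xi'P^n=\alpha_n\otimes(\delta_+-\delta_-),$$

which gives equality. Every orbit of $y\mapsto\eta y+L$ falls below $d$ after finitely many steps, so only finitely many states are reachable.

For the rate, first let $\varepsilon<1$, and write $\rho=\rho_B$. Define

$$u(y)=1+\frac yd\cdot\frac{1-\rho}{\rho-s}\quad(0\le y\le d),\qquad u(y)=\rho^{-1}u(\eta y+L)\quad(y>d).$$

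Then $S_du=u$ and $u(sd)=\rho u(d)$, so $Hu=\rho u$ on $[d,\infty)$. By (11), $Hu(0)=(1-\varepsilon)\rho^{-N}u(y_N)=\rho u(0)$. Hence $\alpha_n(u)=\rho^n\alpha_0(u)$. The claim follows because $u>0$ and all the $\alpha_n$ are carried by one finite set.

If $\varepsilon=1$, then for large $n$ the measure $\alpha_n$ is carried by $\{0,d\}$ and charges $d$. From then on, $\alpha_{n+1}=\alpha_n(\{d\})\{(1-s)\delta_0+s\delta_d\}$, which gives the rate $s$. □

REMARK 2. If $d\le L/(1-\eta)$, the identity kernel on two points, with $V$ taking the values $0$ and $L/(1-\eta)$, satisfies (B). The range of Theorem 5 is therefore maximal.

Requiring $\{V\le d\}$ to be small, as Rosenthal does, changes neither the optimal bound nor the optimal rate. Both are continuous in $d$, and the extremal chain for any larger level meets this requirement. Thus $\rho_B$ is the optimal rate that Qin and Hobert [(2021), Section 3] bound from below.

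As $\eta\downarrow0$, the rate $\rho_B$ and the extremal chain reduce essentially to those of Brown and Khare (2026). Absorbing examples were also used by Qin and Hobert (2021).

1.4. *Application to convergence to stationarity.* A simpler form of the comparison gives a one-step contraction. Put $w(\mu)=\mu^+(V)\vee\mu^-(V)$. Under (B), inequality (6), Markov's inequality and $(\mu P)^\pm\le\mu^\pm P$ give

$$m(\mu P)\le(1-\varepsilon)m(\mu)+\frac\varepsilon d\,w(\mu),\qquad w(\mu P)\le L\,m(\mu)+\eta\,w(\mu).\tag{13}$$

Cañizo and Mischler [(2023), Section 3] use a similar linear system, with the sum $\mu^+(V)+\mu^-(V)$. Replacing the sum by the maximum removes the factor $2$.

PROPOSITION 6. *Assume* (B) *with $d>L/(1-\eta)$. Let $\bar\rho$ be the larger root of* (2), *and $a=(\bar\rho-1+\varepsilon)/L$. On signed measures of total mass zero that integrate $V$, the kernel $P$ contracts the norm*

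$$m(\mu)+a\,w(\mu)=\tfrac12\big(\|\mu\|_{1+aV}+a|\mu(V)|\big)$$

*by the factor $\bar\rho$, and*

$$1-\bar\rho\ge\frac{\varepsilon(1-s)}{1-\eta+\varepsilon}.\tag{14}$$

*There is a unique stationary distribution $\pi$, and* (12) *holds with $\xi'=\pi$ and $v=\xi(V)\vee L/(1-\eta)$.*

PROOF. The positive vector $(1,a)$ is a left eigenvector, with eigenvalue $\bar\rho$, of the matrix in (13). If $\rho_-$ is the other root of (2), then $1-\bar\rho$ and $1-\rho_-$ have product $\varepsilon(1-s)>0$ and sum $1-\eta+\varepsilon$. This gives (14).

The fixed point theorem provides a stationary $\pi$ with $\pi(V)<\infty$, and then $\pi(V)\le L/(1-\eta)$ by (1). It is unique because $P^n(x,\cdot)\to\pi$ for every $x$. □

REMARK 3. Theorem 4 also gives the optimal rate for reversible, nonnegative definite chains under Baxendale's conditions. Suppose that $V\ge1$, that $PV\le\lambda V$ off an $\varepsilon$-small set $C$, with $\varepsilon<1$, and that $PV\le M$ on $C$. Take $b=J=(M-\varepsilon)/(1-\varepsilon)$.

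The proof of Lemma 1 applies to $P-\varepsilon\mathbf 1_C\otimes\nu$. So the regeneration time has tails $O(\rho_A^n)$, from every point and from $\nu$. For such chains, Jerison [(2019), Theorem 1.3] shows that these tail bounds imply $\|P^n(x,\cdot)-\pi\|_{\rm TV}=O(n\rho_A^n)$.

Conversely, when $r\ge\lambda$, the kernel $Q_0$ completed by an absorbing state has rate $r$, and it is trivially reversible and nonnegative definite. Qin and Hobert (2021) give examples with rates approaching $\lambda$. Hence the optimal rate, which they locate between two bounds, is exactly $\rho_A$.

DMR state their univariate result under a different drift condition, of which the following is a slightly more general form.

(S) There are $V\ge1$, $\lambda,\varepsilon\in(0,1)$, constants $b$ and $c$, and an $\varepsilon$-pseudo-small set $C$, such that $PV\le\lambda V+b\mathbf 1_C$ and $V\ge c$ off $C$.

As before, $\lambda+b\ge1$. Since $\lambda V\ge1$ off $C$, we may and do assume that $c\ge1/\lambda$. Theorem 5 of DMR requires $b<(1-\lambda)(1+c)$, which implies $b<(1-\lambda^2)c$. For $\lambda$ near $1$ and large $c$, the latter condition allows $b$ to be almost twice as large.

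Let $\rho_S$ be the smallest $\rho\ge\lambda$ such that

$$1-\varepsilon+(\lambda+b-1)A(\rho)\le\rho,\qquad A(\rho):=\frac{\varepsilon(\rho+\lambda)}{(c-1)(\rho^2-\lambda^2)+\lambda b}.\tag{15}$$

THEOREM 7. (i) *Assume* (S) *with $b<(1-\lambda^2)c$. Then $\rho_S<1$, and if $\xi(V)\vee\xi'(V)\le v$,*

$$\|\xi P^n-\xi'P^n\|_{\rm TV}\le2\rho_S^n\{1+A(\rho_S)(v-1)\}.$$

(ii) *If $b\ge(1-\lambda^2)c$, some periodic chain satisfies* (S).

(iii) *The rate $\rho_S$ is optimal whenever*

$$\lambda\Big(\lambda c\vee\frac{\lambda+b-\varepsilon}{1-\varepsilon}\Big)+b\le\varepsilon+(1-\varepsilon)c.\tag{16}$$

PROOF. Write $\rho=\rho_S$, and put

$$W=\frac{V-1}{c-1},\quad L=\frac{\lambda+b-1}{c-1},\quad\Delta=\frac b{c-1},\quad\kappa=\lambda-\Delta,\quad\Sigma=\frac{\varepsilon(\rho+\lambda)}{\rho^2-\lambda\kappa}.$$

Then $PW\le\lambda W+L-\Delta\mathbf 1_{C^c}$, and $W\ge1$ off $C$. Also $\Sigma=(c-1)A(\rho)$ and $1-\varepsilon+L\Sigma\le\rho$.

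(i) At the point $1$, inequality (15) is strict exactly when $b<(1-\lambda^2)c$. So $\rho_S<1$.

Let $\mu_i=(\xi-\xi')P^i$, $m_i=m(\mu_i)$ and $w_i^\pm=\mu_i^\pm(W)$. Let $\sigma_i$ be a sign maximizing $\mu_i^\pm(C^c)$, and let $\omega_i$ be the maximum. Then $\omega_i\le w_i^{\sigma_i}$, and by (6) and the drift condition,

$$m_{i+1}\le(1-\varepsilon)m_i+\varepsilon\omega_i,\qquad w^\pm_{i+1}\le\lambda w_i^\pm+Lm_i-\Delta\omega_i\mathbf 1(\sigma_i=\pm).$$

Take the weights $a_i^\pm$ of Lemma A.2, and put $\Psi_i=m_i+a_i^+w_i^++a_i^-w_i^-$. We obtain

$$\Psi_{i+1}\le(1-\varepsilon+L\Sigma)m_i+\lambda(a^+_{i+1}w_i^++a^-_{i+1}w_i^-)+(\varepsilon-\Delta a_{i+1}^{\sigma_i})\,\omega_i\le\rho\Psi_i.$$

Hence $m_n\le\rho^n\Psi_0\le\rho^n\{1+\Sigma(v-1)/(c-1)\}$.

(ii) Let the chain alternate between two points $x$ and $x'$, with $V(x)=\lambda c$, $V(x')=c$ and $C=\{x\}$.

(iii) Suppose first that $\rho=\lambda$. Take a state with large $V$, held with probability just below $\lambda$, which otherwise moves to an absorbing state with $V=1$. Such chains satisfy (S), and their rates approach $\lambda$.

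If $\rho>\lambda$, then equality holds in (15). Take four states with

$$W(x_0)=0,\quad W(x_1)=1,\quad W(z_0)=\frac L{1-\varepsilon},\quad W(z_1)=\kappa+L=\frac{\lambda c-1}{c-1},$$

and let $C=\{x_0,z_0,z_1\}$. From $x_0$, move to $z_0$ with probability $1-\varepsilon$, and otherwise stay. From $x_1$, move to $z_1$. From $z_j$, move to $x_1$ with probability $\lambda W(z_j)+L$, and otherwise to $x_0$.

By (16), $\lambda W(z_j)+L\le1-\varepsilon$ for $j=0,1$. So (S) holds, with $P(x,\cdot)\ge\varepsilon\delta_{x_0}$ on $C$. Put $u=L\Sigma/\varepsilon$ and

$$\mu=(1-u)\delta_{x_0}+u\delta_{x_1}-\rho^{-1}\{(1-\varepsilon)(1-u)\delta_{z_0}+u\delta_{z_1}\}.$$

This measure has total mass zero, because $1-\varepsilon+\varepsilon u=\rho$. Clearly $\mu P=-\rho\mu$ at $z_0$ and $z_1$. Moreover $\mu P(x_1)=-L-\lambda(L+\kappa u)/\rho=-\rho u$. Conservation of mass then gives $\mu P=-\rho\mu$. Taking $\xi$ and $\xi'$ proportional to $\mu^+$ and $\mu^-$ yields $\|\xi P^n-\xi'P^n\|_{\rm TV}=2\rho^n$. □

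Condition (16) holds for all small $\varepsilon$ if $b<(1-\lambda^2)c$ and $\lambda+b<\lambda c$. We have not determined the optimal rate under (S) when (16) fails.

1.5. *Example.* Halving the level matters when $\varepsilon$ decays quickly with $d$. On $\mathbb R^p$, let $X_{n+1}=X_n/2+(\sqrt3/2)Z_n$, where the $Z_n$ are independent standard Gaussian vectors. For $V(x)=|x|^2$, (B) holds with $\eta=1/4$, $L=3p/4$ and

$$\varepsilon(d)=2\Phi(-\sqrt{d/3})=e^{-d/6+o(d)},$$

where $\Phi$ is the standard normal distribution function. With this $V$, the bounds of Rosenthal and of Hairer and Mattingly need $d>2p$, and give a gap $1-\rho$ of at most $\varepsilon(2p)=e^{-p/3+o(p)}$. Taking $d=p+1$ in (14) gives the gap $e^{-p/6+o(p)}$, essentially the square root of the former. Both are far from the true gap $1/2$, in keeping with the limitations found by Qin and Hobert (2021).

## 2. Time-inhomogeneous case.

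Lemmas 1–3 concern a single step, so they apply equally to a sequence of kernels $(P_k,k\ge1)$. Write $P_{1:n}=P_1\cdots P_n$.

2.1. *Assumptions.* The first assumption combines (NS1) and (NS2) of DMR, with the indices of the drift constants shifted by one.

(NA) Each $P_k$ satisfies (A1) with a set $\bar C_k$ and a constant $\varepsilon_k\in[0,1)$. There are associated kernels $P_k^*$, functions $\bar V_k\ge1$ and constants $\lambda_k\in[0,1]$, $b_k$ and $J_k\in[1,\infty]$ such that

$$P_k^*\bar V_k\le\lambda_k\bar V_{k-1}+b_k\mathbf 1_{\bar C_k},\qquad P_k^*\bar V_k\le J_k\ \text{ on }\bar C_k.$$

(NB) There are functions $V_k\ge0$ and constants $\eta_k>0$, $L_k\ge0$, $d_k>0$ and $\varepsilon_k\in[0,1]$ such that $P_kV_k\le\eta_kV_{k-1}+L_k$, and $\{V_{k-1}<d_{k-1}\}$ is $\varepsilon_k$-pseudo-small for $P_k$.

Let $T_k$ and $H_k$ be given by (4) and (7) with the constants of step $k$, taking $d=d_{k-1}$ and $d'=d_k$ in (7).

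2.2. *Main time-inhomogeneous result.* Part (i) below is the optimal form of Theorem 8 of DMR.

THEOREM 8. (i) *Assume* (NA). *Let $\psi\in\{\mathbf 1,\mathrm{id}\}$, $f\ge1$, $f\oplus f\le2\psi(\bar V_n)$ and $(\xi\otimes\xi')(\bar V_0)\le v$. Then*

$$\|\xi P_{1:n}-\xi'P_{1:n}\|_f\le2\,T_1\cdots T_n\psi(v).\tag{17}$$

*For all sequences of constants with $\lambda_k>0$ and $\lambda_k+b_k\ge1$, the right side is the supremum of the left side under these hypotheses.*

(ii) *Assume* (NB), *with $\eta_kd_{k-1}+L_k\le d_k$ for all $k$. If $\xi(V_0)\vee\xi'(V_0)\le v$, then for all $n\ge0$ and $a\ge0$,*

$$\|\xi P_{1:n}-\xi'P_{1:n}\|_{1+aV_n}\le2\int(1+ay)\,(S_{d_0}H_1\cdots H_n)(v,dy).\tag{18}$$

*For all such sequences of constants, one chain attains equality for all $n$ and $a$.*

PROOF. (i) Lemma 7 of DMR is (3) with $Q^n$ replaced by $Q_1\cdots Q_n$, where $Q_k=(1-\varepsilon_k\mathbf 1_{\bar C_k})P_k^*$. As in Lemma 1, $Q_k(u\circ\bar V_k)\le(T_ku)\circ\bar V_{k-1}$ for $u\in\mathcal U$. Iteration and Jensen's inequality give (17).

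For the converse, use the construction of Theorem 4 with $u_0=\psi$ and $u_j=T_{n-j+1}u_{j-1}$. At step $k\le n$, the states $(j,w)$ with $j=n-k+1$ are marked and moved as before, using the constants of step $k$. All other states are marked and sent to $\partial$. Define $\bar C_k$ from these marks as before, and set

$$\bar V_k(x,\partial)=\bar V_k(\partial,x)=\ell(x),\qquad\bar V_k(x,x')=\frac{\Lambda}{\lambda_{k+1}\cdots\lambda_n}\quad(x,x'\ne\partial).$$

At pairs containing $\partial$, (NA) holds as before. At other pairs, $P_k^*\bar V_k\le\max\bar V_k=\lambda_k\bar V_{k-1}$. For $k>n$, send every state to $\partial$, with $\bar C_k=\mathcal X\times\mathcal X$ and $\bar V_k=1$. The same $f$, $\xi$ and $\xi'$ again give a distance of at least $2u_n(v)-2(n+1)\delta$.

(ii) Apply Lemma 3 at each step, and let $t\to\infty$. For equality, use the state space $([0,\infty)\times\{+,-\})\cup\{\partial\}$, with $V_k(y,\pm)=y$ and $V_k(\partial)=0$. At step $k$, move $y\in E_{d_{k-1}}$ by $H_k$ and keep the sign. Send the missing mass, and all other states, to $\partial$. The verification is then that of Theorem 5. □

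Without the condition on the levels in (ii), the recursion (13) still holds with the constants of each step, although it need not be sharp. Theorem 7(i) also remains true, with the same proof, when every $P_k$ satisfies (S) with the same $V$ and the same constants.

COROLLARY 9. *Assume* (NB), *with $V,\eta,L,d$ independent of $k$, $L>0$ and $s=\eta+L/d<1$. Put $\tau=(1-s)/(1-\eta+\sup_k\varepsilon_k)$ and $z=(1-\tau)d$. If $\mu(\mathcal X)=0$, then*

$$\|\mu P_{1:n}\|_{\rm TV}\le2\Big(m(\mu)\vee\frac{w(\mu)}z\Big)\prod_{k=1}^n(1-\tau\varepsilon_k).\tag{19}$$

*These hypotheses force $\|\xi P_{1:n}-\xi'P_{1:n}\|_{\rm TV}\to0$ for all $\xi,\xi'$ if and only if $\sum_k\varepsilon_k=\infty$.*

PROOF. We have $1-\varepsilon_k+\varepsilon_kz/d=1-\tau\varepsilon_k$. Also $L+\eta z\le(1-\tau\varepsilon_k)z$, because

$$(1-\tau)(1-\eta-\tau\varepsilon_k)\ge1-\eta-\tau(1-\eta+\varepsilon_k)\ge L/d.$$

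So the matrix in (13) at step $k$ maps the vector $(1,z)$ to at most $(1-\tau\varepsilon_k)(1,z)$. This gives (19). Laws with $\xi(V)<\infty$ are dense in total variation, so divergence of the series is sufficient.

If the series converges, choose $n_0$ such that $\varepsilon_k<1$ for $k>n_0$. For the extremal chain with $v=d$, the distance never falls below $2s^{n_0}\prod_{k>n_0}(1-\varepsilon_k)>0$. □

## 3. Application to simulated annealing.

3.1. *Assumptions.* We use the setting of Section 3 of DMR.

(SA) The function $F\in C^2(\mathbb R)$ has minimum $0$, attained on a set $\mathcal M$ on which $F''>0$, and $\liminf_{|x|\to\infty}F'(x)\,\mathrm{sign}(x)>0$. The proposal density $q$ is continuous, positive and symmetric.

Let $K_\gamma$ be the Metropolis kernel that proposes $y$ with density $q(y-x)$ and accepts it with probability $1\wedge e^{-\gamma(F(y)-F(x))}$. Its stationary law $\pi_\gamma$ has density $e^{-\gamma F}/Z(\gamma)$. The set $\mathcal M$ is finite, and Laplace's method gives $Z(\gamma)\asymp\gamma^{-1/2}$ as $\gamma\to\infty$.

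By Proposition 11 of DMR, there are $\sigma>0$, $\eta\in(0,1)$, $L>0$ and $\underline\gamma$ such that $V=e^{\sigma F}$ satisfies $K_\gamma V\le\eta V+L$ for all $\gamma\ge\underline\gamma$.

3.2. *The cooling schedule.* Let $0<\gamma_n\uparrow\infty$, and put $P_n=K_{\gamma_n}$ and $\pi_n=\pi_{\gamma_n}$. Theorem 12 of DMR gives convergence in total variation for logarithmic schedules. On bounded domains, Bélisle (1992) obtained the weaker conclusion that $F(X_n)\to0$ in probability, with no restriction on the speed of cooling. We combine Corollary 9 with a sharper minorization than that of DMR.

THEOREM 10. *Assume* (SA). *If $\sqrt{\gamma_{n+1}}-\sqrt{\gamma_n}\to0$, then*

$$\|\xi P_{1:n}-\pi_n\|_{\rm TV}\to0\quad\text{for every initial law }\xi.\tag{20}$$

*Conversely, if $q$ is bounded and* (20) *holds, then $\gamma_n=o(n^2)$. In particular, for bounded $q$ and $\gamma_n=n^\beta$ with $\beta>0$,* (20) *holds if and only if $\beta<2$.*

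PROOF. For the first assertion, we may discard finitely many steps and approximate $\xi$ in total variation. So assume that $\gamma_1\ge\underline\gamma\vee4\sigma$ and $\xi(V)<\infty$.

Fix $d>1\vee L/(1-\eta)$. The set $C=\{V<d\}$ is a bounded neighborhood of $\mathcal M$. Since $F\ge0$, for $x\in C$,

$$K_\gamma(x,dy)\ge\Big(\inf_{C-C}q\Big)e^{-\gamma F(y)}\mathbf 1_C(y)\,dy.$$

Thus Corollary 9 applies with $\varepsilon_n=c_0\gamma_n^{-1/2}$ for some $c_0>0$. Since $\sqrt{\gamma_n}=o(n)$, we have $\sum\varepsilon_n=\infty$.

For $\gamma\ge\gamma_1$, we have $V\le e^{\gamma F/4}$ and $F\le(4/\gamma)e^{\gamma F/4}$, and $Z(\gamma/2)/Z(\gamma)$ is bounded. Hence $\pi_\gamma(V)=O(1)$ and $\pi_\gamma(FV)=O(1/\gamma)$. The derivative of $\pi_\gamma$ in $\gamma$ is $(\pi_\gamma(F)-F)\pi_\gamma$, which therefore has $V$-norm $O(1/\gamma)$. It follows that

$$\|\pi_j-\pi_{j+1}\|_V=O\big(\log(\gamma_{j+1}/\gamma_j)\big)=o(\varepsilon_j).$$

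Now write

$$\xi P_{1:n}-\pi_n=(\xi-\pi_1)P_{1:n}+\sum_{j=1}^{n-1}(\pi_j-\pi_{j+1})P_{j+1}\cdots P_n.$$

By (19), the first term tends to zero. The $j$th summand has norm at most $\delta_j\tau\varepsilon_j\prod_{i=j+1}^n(1-\tau\varepsilon_i)$, where $\delta_j\to0$. The coefficients of the $\delta_j$ sum to at most $1$, and each tends to zero as $n\to\infty$. This proves (20).

For the converse, suppose that $n\le B\sqrt{\gamma_n}$ along a subsequence. Start from $x\notin\mathcal M$, fix $R>0$, and let $A_n=\{y:\mathrm{dist}(y,\mathcal M)\le R\gamma_n^{-1/2}\}$. Conditionally on the past, each proposal falls in $A_n$ with probability at most $c_1R\gamma_n^{-1/2}$. Along the subsequence, therefore,

$$\liminf\,\delta_xP_{1:n}(A_n^c)\ge e^{-c_1BR}.$$

On the other hand, $F(y)\ge2c_2\{\mathrm{dist}(y,\mathcal M)^2\wedge1\}$ for some $c_2>0$. So, for large $n$,

$$\pi_n(A_n^c)\le e^{-c_2R^2}Z(\gamma_n/2)/Z(\gamma_n)\le c_3e^{-c_2R^2}.$$

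The constants $c_1,c_2,c_3$ do not depend on $R$. For large $R$, the two estimates contradict (20). □

## APPENDIX A: TECHNICAL LEMMAS

LEMMA A.1. *With the notation of Section 1.3, $TG\le\rho_AG$.*

PROOF. Since $G\in\mathcal U$, it suffices to show that $\Gamma G\le\rho_AG$. We have $G(\lambda v)=\rho_AG(v)$ for $v\ge1/\lambda$. By (8) and $\rho_A\ge r$, we also have $(1-\varepsilon)G(K)\le\rho_A$. It remains to prove that

$$G(h(v))\le G(K)G(v)\qquad(v\ge1).$$

This is clear if $K=J$. Suppose that $K=\lambda+b$. We show that $G(\lambda v+b)\le G(K)G(v)$.

Let $\varsigma$ be the slope of $G$ on $[1,1/\lambda]$, which is its largest slope. On that interval,

$$G(\lambda v+b)\le G(K)+\varsigma(v-1)\le G(K)G(v).$$

If $v\ge1/\lambda$ and the inequality holds at $\lambda v$, then

$$G(\lambda v+b)\le G\big(\lambda^{-1}(\lambda^2v+b)\big)=\rho_A^{-1}G(\lambda^2v+b)\le\rho_A^{-1}G(K)G(\lambda v)=G(K)G(v).$$

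Induction over the intervals $[\lambda^{-j},\lambda^{-j-1}]$ completes the proof. □

LEMMA A.2. *Let $0<\lambda\le\rho$ and $\varepsilon,\Delta>0$. Put $\kappa=\lambda-\Delta$ and $\Sigma=\varepsilon(\rho+\lambda)/(\rho^2-\lambda\kappa)$. For any signs $\sigma_0,\dots,\sigma_n$, there are numbers $a_i^\pm\ge0$, $0\le i\le n$, such that $a_i^++a_i^-\le\Sigma$ and*

$$\rho a_i^\pm\ge\lambda a_{i+1}^\pm+\mathbf 1(\sigma_i=\pm)(\varepsilon-\Delta a_{i+1}^\pm)_+\qquad(i<n).\tag{21}$$

PROOF. Put $\vartheta=\lambda/\rho\le1$. Suppose first that $\kappa\ge0$, and put $\zeta=\kappa/\lambda\in[0,1)$. Set $a_n^\pm=0$, and define the other weights by equality in (21).

Call step $i$ *active* for the sign $\sigma_i$ if the positive part in (21) is nonzero. At a step that is active for a given sign, the weights of that sign satisfy $a_i=\varepsilon/\rho+\vartheta\zeta a_{i+1}$. At any other step they satisfy $a_i=\vartheta a_{i+1}$. Hence

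$$a_i^++a_i^-=\frac\varepsilon\rho\sum_{j\ge0:\ i+j\text{ active}}\vartheta^j\zeta^{e_j},$$

where $e_j$ counts the steps in $[i,i+j)$ that are active for the sign $\sigma_{i+j}$. Each value of $e_j$ occurs at most twice, once for each sign. By the rearrangement inequality,

$$a_i^++a_i^-\le\frac\varepsilon\rho\sum_{j\ge0}\vartheta^j\zeta^{\lfloor j/2\rfloor}=\frac{\varepsilon(1+\vartheta)}{\rho(1-\vartheta^2\zeta)}=\Sigma.$$

Now suppose that $\kappa<0$. Put $a_*=\Sigma/(1+\vartheta)$, so that $\varepsilon+\kappa\vartheta a_*=\rho a_*$. At time $i$, give the weight $a_*$ to the sign $\sigma_i$ and the weight $\vartheta a_*$ to the other sign.

For the sign opposite to $\sigma_i$, the right side of (21) is at most $\lambda a_*=\rho\vartheta a_*$. For the sign $\sigma_i$, it equals $(\lambda a_{i+1}^{\sigma_i})\vee(\varepsilon+\kappa a_{i+1}^{\sigma_i})$. This is at most $(\lambda a_*)\vee(\varepsilon+\kappa\vartheta a_*)=\rho a_*$. □
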